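\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lema}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\dv}{\operatorname{div}}

\title{Automorphisms of a curve and point counts modulo their order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For any integer $s>1$, we determine which sequences of residues modulo $s$ are the point counts of a genus $g$ curve over $\F_q$ with an automorphism of order $s$. The answer is valid in every characteristic and, for each sequence, for all but finitely many pairs $(q,g)$. We deduce that the linear threshold in Gonz\'alez's non-existence criterion can be lowered to an explicit multiple of $\sqrt g$ plus a bounded term, and no further. We also answer a question of his in the negative.
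\end{abstract}

\section{Introduction}
Let $X$ be a curve of genus $g>1$ over $\F_q$, and let $P_s(n)\in\{0,\dots,s-1\}$ be the residue modulo $s$ of the number of points of $X(\overline\F_q)$ of degree exactly $n$. Knowing the sequence $P_s$ amounts to knowing all the numbers $|X(\F_{q^n})|$ modulo $s$. Gonz\'alez \cite[Theorem 1]{Go15} proved that if $X$ has an $\F_q$-automorphism of order $s=N^m$, with $N$ prime, then
\begin{equation}\label{gonz}
\sum_{n\ge1}P_s(n)\le \frac{2g-2+2s}{N-1}\,,
\end{equation}
and he used this to compute automorphism groups of modular curves. For involutions, Bars and Gonz\'alez \cite[Section 3]{BG} quote from the journal version \cite{Go17} the stronger inequality $\sum nP_2(n)\le 2g+2$. Related restrictions on the zeta function were found by Costa et al.\ \cite{C+} for hyperelliptic curves, and by Hall \cite{Hal} for tame cyclic covers of prime degree.

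Our aim is to find all the constraints that an automorphism of order $s$ imposes on $P_s$. Section 2 begins by extending the weighted inequality, by Gonz\'alez's method, to groups of any order (Theorem \ref{ineq}). The main result is Theorem \ref{main}. It gives a necessary condition which can be checked in finitely many steps, and shows that this condition is also sufficient for $P_s$ to come from a genus $g$ curve with an automorphism of order $s$, as soon as either $q$ or $g$ is large. Here $s$ is arbitrary and may be divisible by the characteristic. In this range, therefore, no criterion based on $q$, $g$ and $P_s$ can be stronger. The theorem is an arithmetic counterpart of Harvey's classification of cyclic actions on Riemann surfaces \cite{Har}. The difficulty is that the residue degrees at all the branch points must be prescribed, with no room for further ramification. Theorem \ref{zeta} extends the classification to the zeta function modulo $N$, and contains a converse to Hall's congruence.

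In Section 3 we put the condition in closed form for tame automorphisms of prime order, we find the best possible right-hand side in (\ref{gonz}) up to a bounded error, and we answer Question 1 of \cite{Go15}.

\section{Point counts of a curve with an automorphism}
Unless otherwise stated, curves are smooth, projective and geometrically connected, and automorphisms are defined over $\F_q$. Let $p$ be the characteristic and fix $s>1$.

\subsection{A weighted inequality}
Let $B_n$ be the number of closed points of $X$ of degree $n$, and set $s_n=s/\gcd(n,s)$. Since $P_s(n)\equiv nB_n\pmod s$, the value $P_s(n)$ determines $B_n$ modulo $s_n$. For integers $v\ge1$ and $b$, put
$$
\omega_v(b)=\min\Big\{\sum_j(v-\rho_j)\;:\;\rho_j\text{ positive divisors of }v,\ \sum_j\rho_j\equiv b\!\!\pmod v\Big\},
$$
where repetitions and the empty sum are allowed. Define
$$W_s(X)=\sum_{n\ge1}n\,\omega_{s_n}(B_n)\,.$$

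\begin{teo}\label{ineq}
If $W_s(X)>2g-2+2s$, then $\Aut_{\F_q}(X)$ has no subgroup of order $s$. This inequality holds if, and only if, it holds for the partial sum over $n\le 4g+2s$.
\end{teo}
\begin{proof}
Let $G$ be a subgroup of order $s$. Take a closed point of $X/G$ with degree $d$, ramification index $e$ and residue degree $f$. Above it lie $\rho=s/(ef)$ closed points of degree $n=df$. They contribute at least $n\rho(e-1)=n(s/f-\rho)$ to the degree of the different. Write $\rho=j\rho'$ with $\rho'=\gcd(\rho,s_n)$. Both $\rho$ and $s_n$ divide $s/f$, so $js_n=\lcm(\rho,s_n)\le s/f$ and the contribution is at least $nj(s_n-\rho')$. For fixed $n$, the numbers $j\rho'$ add up to $B_n$. Hence the different has degree at least $W_s(X)$. By Riemann--Hurwitz, its degree is at most $2g-2+2s$.

Now put $n_0=4g+2s$ and suppose that the partial sum is at most $2g-2+2s$. Let $S=\{d\le n_0:P_s(d)\neq0\}$, so that $\sum_{d\in S}d\le 2g-2+2s$. The sequence
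$$|X(\F_{q^n})|-\sum_{d\in S,\ d\mid n}P_s(d)$$
satisfies the linear recurrence given by $(x-1)(x-q)Q(x)\prod_{d\in S}(x^d-1)$, where $Q$ is the characteristic polynomial of Frobenius. This polynomial is monic of degree at most $n_0$. The sequence vanishes modulo $s$ for $n\le n_0$, hence for all $n$. Thus $P_s(n)=0$ for $n>n_0$.
\end{proof}

\begin{rem}
Let $v$ be a power of the prime $N$ and $0\le b<v$. Merging $N$ equal terms $\rho_j<v$ lowers $\sum(v-\rho_j)$. Therefore $\omega_v(b)=v\,\sigma_N(b)-b\ge(N-1)b$, where $\sigma_N$ is the sum of the digits in base $N$. So Theorem \ref{ineq} implies (\ref{gonz}). For $s=2$ it is the inequality in \cite{BG}.
\end{rem}

\subsection{The complete criterion}
For a divisor $e$ of $s$, let $e'$ denote its prime-to-$p$ part, and write $s=s'p^\mu$. Set $[d]=1+q+\dots+q^{d-1}$. A \emph{jump sequence} is a sequence $\mathbf u=(u_1,\dots,u_t)$ of positive integers such that $p\nmid u_1$ and $u_{j+1}\ge pu_j$, with equality whenever $p\mid u_{j+1}$.

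A \emph{type} is a tuple $(d,e,f,\mathbf u)$, where $d,e,f$ are positive integers with $e>1$ and $ef\mid s$, and $\mathbf u$ is a jump sequence whose length $t$ is given by $e=e'p^t$. We omit $\mathbf u$ if $t=0$. To a type we attach
$$\delta=e-1+e'\sum_{j=1}^t(p^j-p^{j-1})u_j\,.$$
A \emph{datum} consists of an integer $h\ge0$ and types $(d_i,e_i,f_i,\mathbf u_i)$, $1\le i\le r$, with $r\geq 0$. Its \emph{genus} $g$ and its \emph{sequence} $P$, with values in $\{0,\dots,s-1\}$, are defined by
$$
2g-2=s(2h-2)+\sum_i\frac{d_is}{e_i}\,\delta_i\,,\qquad P(n)\equiv\sum_{d_if_i=n}\frac{d_is}{e_i}\pmod s\,.
$$
There are only finitely many data of a given genus. A datum is \emph{admissible} for $q$ if:
\begin{itemize}
\item[(A1)] $e_i'$ divides $q^{d_i}-1$ for all $i$;
\item[(A2)] there are elements $\gamma_i\in\Z/s'$ of order $e_i'$ such that $\sum_i[d_i]\gamma_i=0$;
\item[(A3)] $\lcm(e_1,\dots,e_r)=s$ if $h=0$.
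\end{itemize}
All these notions depend on $q$ only through its class modulo $s$.

\begin{teo}\label{main}
Let $s>1$ and $g>1$, and let $P$ be a sequence with values in $\{0,\dots,s-1\}$. Consider the following statements.
\begin{itemize}
\item[(a)] Some curve of genus $g$ over $\F_q$ with an automorphism of order $s$ has $P_s=P$.
\item[(b)] Some datum of genus $g$ and sequence $P$ is admissible for $q$.
\end{itemize}
Then (a) always implies (b). Conversely, (b) implies (a) if $q\ge q_0(s,g)$, and also, for every $q$, if $g\ge g_0(s,P)$. In particular, given $s$ and $P$, the two statements are equivalent for all but finitely many pairs $(q,g)$.
\end{teo}

\begin{rem}
Exceptional pairs do occur. For $q=2$ and $s=3$, the datum with $h=0$ and two types $(2,3,1)$ is admissible. It has $g=2$ and $P(2)=1$. A curve as in (a) would have at least two branch points of degree $2$. Its quotient would then be $\mathbb P^1$, which has only one closed point of degree $2$ over $\F_2$. We do not give explicit values for $q_0$ and $g_0$.
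\end{rem}

The proof occupies the next three subsections.

\subsection{Characters}
Let $Y$ be a curve of genus $h$ over $\F_q$, with function field $K$ and jacobian $J$, and put $K_d=K\F_{q^d}$. For a closed point $y$, we denote by $K_y$, $\cO_y$ and $\pi_y$ the completion, its ring of integers and a uniformizer. By a \emph{global character} we mean a continuous character of the id\`ele class group. We call it \emph{geometric} if it maps the classes of degree zero onto its target. By class field theory, geometric characters with target $\Z/s$ correspond to $\Z/s$-covers of curves $X\to Y$.

We use Chebotarev's theorem in the following form (cf.\ \cite[Section 6.4]{FJ}). Let $E/K_d$ be a finite abelian extension. The Frobenius elements of the unramified points of $Y(\F_{q^d})$ lie in a single coset of the geometric Galois group. If $q^d$ is large in terms of $[E:K_d]$ and the genus of $E$, then each element of this coset is the Frobenius of a point of degree exactly $d$ over $\F_q$, and this point can be chosen to avoid a bounded number of closed points. All the extensions to which we apply this have bounded degree and a conductor of bounded degree, hence bounded genus.

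\medskip\noindent\emph{Tame characters.} Choose a primitive $s'$-th root of unity $\zeta\in\overline\F_q$. Let $z\in Y(\overline\F_q)$ lie over a closed point $y$ of degree $d$. For $\gamma\in\Z/s'$ of order $\varepsilon$ dividing $q^d-1$, define $\theta_{z,\gamma}\colon\cO_y^*\to\Z/s'$ by
$$
\theta_{z,\gamma}(x)=b\gamma\quad\text{if}\quad x(z)^{(q^d-1)/\varepsilon}=\zeta^{bs'/\varepsilon}.
$$
Every character $\cO_y^*\to\Z/s'$ has this form. An element of $\F_q^*$ can be written $x=\xi^{s'}$ with $\xi^{q-1}=\zeta^b$, and every $b$ occurs. For such an $x$,
\begin{equation}\label{const}
\theta_{z,\gamma}(x)=b\,[d]\,\gamma\,.
\end{equation}
Thus the equation in (A2) says that $\sum_i\theta_{z_i,\gamma_i}$ vanishes on $\F_q^*$, whatever the choice of $\zeta$.

\medskip\noindent\emph{Wild characters.} Let $\kappa$ be the residue field at $y$ and $U^n=1+\pi_y^n\cO_y$. For each $i$ prime to $p$, lift any $\F_p$-basis of $U^i/U^{i+1}\simeq\kappa$ to $U^i$, and call the lifts generators of level $i$. Then $U^1$ is the product of the copies of $\Z_p$ that they generate, and $U^n$ is topologically generated by the $p^j$-th powers of the generators of level $i$ with $ip^j\ge n$ \cite[Chapter I, Section 6]{FV}. For a character $\theta$ of $U^1$ of order $p^t$ and $1\le j\le t$, let $u_j$ be the largest $n$ such that $p^{t-j}\theta$ is nonzero on $U^n$. These are the \emph{jumps} of $\theta$. Part (i) below goes back to Schmid \cite{Sch}.

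\begin{lema}\label{wild}
(i) The sequences of jumps of characters are exactly the jump sequences.

(ii) If $|\kappa|$ is large in terms of $p^t$, $\mathbf u$ and $b$, then any $b$ elements of $U^1$ are killed by some character with jumps $\mathbf u$.
\end{lema}
\begin{proof}
By the description of $U^n$, $u_1$ is the largest level of a generator whose value has order $p^t$. Likewise, $u_{j+1}$ is the maximum of $pu_j$ and the levels of the generators whose values have order $p^{t-j}$. This gives (i).

Let $\Xi$ be the finite group of all $\theta\colon U^1\to\Z/p^t$ such that $p^{t-j}\theta$ kills $U^{u_j+1}$ for every $j$. Let $\Xi_j$ be the subgroup where $p^{t-j}\theta$ kills $U^{u_j}$. It is proper, by (i). The substitution $\pi_y\mapsto\lambda\pi_y$, $\lambda\in\kappa^*$, preserves $\Xi$ and multiplies $U^{u_j}/U^{u_j+1}$ by $\lambda^{u_j}$. Hence $[\Xi:\Xi_j]\ge(|\kappa|-1)/u_j$. The characters killing the given elements form a subgroup of index at most $p^{tb}$. For large $|\kappa|$, it cannot be covered by $\Xi_1,\dots,\Xi_t$.
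\end{proof}

\noindent\emph{Global characters.} For a finite set $\Sigma$ of closed points and $e\ge 1$, let
$$V_e(\Sigma)=\{a\in K^*: e\mid v_y(a)\text{ for all }y\notin\Sigma\}.$$
The group $V_e(\emptyset)/K^{*e}$ is an extension of $J(\F_q)[e]$ by $\F_q^*/\F_q^{*e}$. Hence $V_e(\Sigma)/K^{*e}$ has order at most $e^{1+2h+|\Sigma|}$. We extend characters $\cO_y^*\to\Z/e$ to $\cO_y^*K_y^{*e}$ by making them zero on $e$-th powers. The next lemma is familiar from the Grunwald--Wang theorem and the Scholz--Reichardt method.

\begin{lema}\label{glue}
Let $S$ and $\Sigma$ be disjoint finite sets of closed points. Take continuous characters $\theta_y\colon\cO_y^*\to\Z/e$ for $y\in S$, and $\theta_y\colon K_y^*\to\Z/e$ for $y\in\Sigma$. If $\sum_y\theta_y$ vanishes on $V_e(\Sigma)$, then the $\theta_y$ are the restrictions of a global character with values in $\Z/e$, unramified outside $S\cup\Sigma$.
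\end{lema}
\begin{proof}
Regard $\sum\theta_y$ as a character of the open subgroup $\prod_{y\in\Sigma}K_y^*\times\prod_{y\notin\Sigma}\cO_y^*$ of the id\`ele group $\mathbb I$. If $ax^e$ lies in this subgroup, with $a\in K^*$ and $x\in\mathbb I$, then $a\in V_e(\Sigma)$ and the character vanishes at $ax^e$. So it descends to an open subgroup of $\mathbb I/K^*\mathbb I^e$. It extends to the whole group because $\Z/e$ is an injective $\Z/e$-module.
\end{proof}

\begin{proof}[Proof that (a) implies (b)]
Let $Y$ be the quotient of the curve by the automorphism. To each branch point we attach its degree $d$, its ramification index $e$, its residue degree $f$, and the jumps of the $p$-part of the local character. With the genus $h$ of $Y$, these types form \emph{the datum of the cover}. By the conductor--discriminant formula, $\delta$ is the exponent of the different, so the datum has genus $g$. Above any closed point of $Y$ lie $ds/e$ geometric points, all of degree $df$, so the datum has sequence $P_s$. Conditions (A1) and (A2) follow from the description of the tame characters and (\ref{const}). If $h=0$, the inertia groups generate $\Z/s$, which is (A3).
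\end{proof}

\subsection{Large fields}
Fix an admissible datum and elements $\gamma_i$ as in (A2). Put $\phi_i=s/(e_if_i)$. A local character with values in $\Z/s$ and ramification index $e_i$ has residue degree $f_i$ if it sends a uniformizer to $\phi_i$ modulo inertia.

Let $I_i=\langle\gamma_i\rangle$, let $I=\sum_iI_i$, and let $k$ be the index of $I$ in $\Z/s'$. Let $\bar\phi_i\in\{0,\dots,k-1\}$ be the residue of $\phi_i$ modulo $k$, and set
$$c=\gcd\Big(s',\sum_i\bar\phi_i\gamma_i\Big).$$
Note that $k\mid c$, and that $c=s'$ if $k=1$. By the $s'$-part of a finite abelian group we mean the sum of its Sylow subgroups at the primes dividing $s'$.

\begin{prop}\label{real}
Let $q$ be large in terms of $s$ and the datum. Let $Y$ be a curve of genus $h$ over $\F_q$ satisfying one of the following conditions.
\begin{itemize}
\item[$(\alpha)$] $\lcm(e_1,\dots,e_r)=s$, and $|J(\F_q)|$ is prime to $s'$.
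\item[$(\beta)$] The $s'$-part of $J(\F_q)$ is cyclic of order $c$, and $J(\F_q)$ has an element of order $p^\mu$.
\end{itemize}
Then $Y$ has a $\Z/s$-cover with the given datum.
\end{prop}

\begin{proof}
We construct the components $\chi'$ in $\Z/s'$ and $\chi''$ in $\Z/p^\mu$ of a geometric character, in three steps.

\medskip\noindent{\it Step 1: There are distinct closed points $y_i$ of degree $d_i$ and a geometric character $\chi'$, unramified elsewhere, with inertia group $I_i$ at $y_i$ and $\chi'(\pi_{y_i})\equiv\phi_i\pmod I$.}

In case $(\alpha)$ we have $I=\Z/s'$ and $V_{s'}(\emptyset)=\F_q^*K^{*s'}$. Choose any points $y_i$, with geometric points $z_i$ above them, and apply Lemma \ref{glue} to the characters $\theta_{z_i,\gamma_i}$.

In case $(\beta)$, choose three distinct rational points $O,O_1,O_2$. Divisor classes of degree $2h$ have no base points. So a generator of the $s'$-part of $J(\F_q)$ is represented by $D_0=O_2+D_1-(2h+1)O_1$, with $D_1$ effective and disjoint from $O$ and $O_2$. Let $a\in K^*$ satisfy $\dv(a)=cD_0$ and $a(O)=1$. For no prime $\ell\mid s'$ is $a$ an $\ell$-th power over $\overline\F_q$. Indeed, if $\ell\nmid c$ we use $v_{O_2}(a)=c$, and if $\ell\mid c$ we use that $(c/\ell)D_0$ is not principal.

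Let $\eta\colon\Pic(Y)\to\Z/c$ be given by $\eta(O)=0$ and $\eta(D_0)=1$, and let $K_\eta$ be the corresponding unramified extension. The geometric Galois group of $K_\eta(a^{1/s'})$ is a subgroup of $\Z/c\times\mu_{s'}$ which maps onto both factors. A group is never the union of two proper subgroups. Working one prime at a time, we therefore find an element $\sigma=(\nu,\zeta)$ of this group both of whose coordinates are generators. We use this $\zeta$ to define the tame characters.

The extension $K_\eta K_{d_i}(a^{1/e_i'})$ of $K_{d_i}$ is abelian. It does not extend the constants, since $O$ splits completely in it. By Chebotarev's theorem, there is a point $z_i$ of degree $d_i$ whose Frobenius is the restriction of $\sigma^{\bar\phi_i}$. We may assume that the closed points $y_i$ below the $z_i$ are distinct and avoid $O$ and $D_0$. Then
$$
\eta(y_i)=\nu\bar\phi_i\,,\qquad\theta_{z_i,\gamma_i}(a)=\bar\phi_i\gamma_i\,.
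$$
By the definition of $c$, there is a unit $w\in\Z/s'$ with $cw+\sum_i\bar\phi_i\gamma_i=0$.

Let $x_0$ be an id\`ele with divisor $D_0$ and components $1$ outside its support. For $u\in\prod_y\cO_y^*$ and $j,l\in\Z$, put
$$\chi'(u\,\pi_O^j\,x_0^l)=\sum_i\theta_{z_i,\gamma_i}(u_{y_i})+lw\,.$$
If this id\`ele is principal, then $j=0$, $c\mid l$, and the id\`ele belongs to $\F_q^*a^{l/c}$. By (A2), its value is then $(l/c)(\sum_i\bar\phi_i\gamma_i+cw)=0$. So $\chi'$ is defined on a subgroup of the id\`ele class group. This subgroup has index $|J(\F_q)|/c$, which is prime to $s'$, and hence $\chi'$ extends uniquely. It is geometric because $w$ is a unit. Modulo $I$, that is, modulo $k$, it agrees with $w\eta$. Thus $\chi'(\pi_{y_i})\equiv w\nu\phi_i\pmod k$. Finally, we multiply $\chi'$ and the $\gamma_i$ by a unit of $\Z/s'$ which is inverse to $w\nu$ modulo $k$.

\medskip\noindent{\it Step 2: The points can be moved so that $\chi'(\pi_{y_i})\equiv\phi_i\pmod{I_i}$ for all $i$.}

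We move $y_1,\dots,y_r$ in turn, each one once. At the same time we prescribe the values of an auxiliary geometric character $\psi$ with target $\Z/p^\mu$. If $\mu=0$, then $\psi=0$. In case $(\beta)$, take $\psi$ unramified. In case $(\alpha)$ with $\mu>0$, number the types so that $p^\mu\mid e_1$, and move $y_1$ as below, ignoring $\psi$. Then use Lemmas \ref{wild}(ii) and \ref{glue} to obtain $\psi$ ramified only at the new $y_1$, with jumps $\mathbf u_1$.

Fix $i$ and put $d=d_i$. A subscript $\ell$ will denote the $\ell$-primary component. For each prime $\ell\mid s'$, let
$$\varepsilon_\ell=|I_{i,\ell}|\,,\qquad\Sigma_\ell=\{y_j:j\ne i,\ I_{j,\ell}\ne I_\ell\}\,.$$
Let $E_1$ be the compositum of the Kummer extensions $K_d(V_{\varepsilon_\ell}(\Sigma_\ell)^{1/\varepsilon_\ell})$. Let $E_2$ and $E_3$ be the extensions of $K_d$ defined by $\chi'\bmod I_i$ and by $\psi$. All three are abelian over $K_d$ and unramified at $y_i$.

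Suppose that $I_{i,\ell}\ne I_\ell$. Since $I_\ell$ is a cyclic $\ell$-group, some $j\ne i$ has $I_{j,\ell}=I_\ell$, and then $y_j\notin\Sigma_\ell$. The $\ell$-part of an inertia group above $y_j$ acts trivially on $E_1$, and acts on $E_2$ through the whole of $I_\ell/I_{i,\ell}$. Hence the geometric Galois group of $E_1E_2$ contains $\{1\}\times I/I_i$. That of $E_3$ is $\Z/p^\mu$, which has coprime order. The Frobenius of $z_i$ in $E_2$ is congruent to $\phi_i$ modulo $I$. Chebotarev's theorem therefore gives a point $z^*$ of degree $d$, above a new closed point $y^*$, with the same Frobenius as $z_i$ in $E_1$ and with
$$
\chi'(\pi_{y^*})\equiv\phi_i\pmod{I_i}\,,\qquad\psi(\pi_{y^*})=\phi_i\,.
$$

The condition on $E_1$ implies that the $\ell$-components of $\theta_{z_i,\gamma_i}$ and $\theta_{z^*,\gamma_i}$ agree on $V_{\varepsilon_\ell}(\Sigma_\ell)$. By Lemma \ref{glue}, there is a global character $\chi_\ell$, with values in $I_{i,\ell}$, which
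\begin{itemize}
\item restricts to the $\ell$-components of $-\theta_{z_i,\gamma_i}$ at $y_i$ and of $\theta_{z^*,\gamma_i}$ at $y^*$;
\item vanishes on $K_y^*$ for $y\in\Sigma_\ell$;
\item is unramified elsewhere.
\end{itemize}
Replace $\chi'$ by $\chi'+\sum_\ell\chi_\ell$, and $y_i,z_i$ by $y^*,z^*$. The ramification has moved to the new point. The character is unchanged modulo $I_i$, so the required congruence holds there. The character is still geometric, because its inertia groups generate $I$ and it is unchanged modulo $I$. For $j\neq i$ and each $\ell$, either $y_j\in\Sigma_\ell$ or $I_{i,\ell}\subset I_{j,\ell}$. So $\chi'(\pi_{y_j})$ is unchanged modulo $I_j$, and we can go on to the next point.

\medskip\noindent{\it Step 3: Construction of $\chi''$.}

Assume that $\mu>0$. Consider each $i$ with $p\mid e_i$, except $i=1$ in case $(\alpha)$. Apply Lemmas \ref{wild}(ii) and \ref{glue} with $S=\{y_i\}$ and $\Sigma=\{y_j:j\ne i\}$. We get a global character $\psi_i$, with values in the subgroup of order $e_i/e_i'$ of $\Z/p^\mu$, which is ramified only at $y_i$, has jumps $\mathbf u_i$ there, and vanishes on $K_{y_j}^*$ for $j\ne i$.

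Put $\chi''=\psi+\sum\psi_i$. At each $y_i$ it has jumps $\mathbf u_i$ and sends $\pi_{y_i}$ to $\phi_i$ modulo inertia. It is geometric: either some inertia group is $\Z/p^\mu$, or $\chi''\equiv\psi\pmod p$. The character $(\chi',\chi'')$ defines the required cover.
\end{proof}

\begin{lema}\label{base}
Let $h\ge1$ and $c\mid s'$. If $q$ is large in terms of $h$ and $s$, some curve of genus $h$ over $\F_q$ satisfies $(\beta)$.
\end{lema}
\begin{proof}
For every integer $\tau$ prime to $p$ with $|\tau|\le2\sqrt q$, there is an ordinary elliptic curve whose group of points is cyclic of order $q+1-\tau$ \cite{Ru}. Choose $\tau$ prime to $p$, with $|\tau|\le 2s^2$, such that $q+1-\tau$ is congruent to $c$ modulo $s'^2$ and to $0$ modulo $p^\mu$. (If $\mu>0$, the congruences force $\tau\equiv1\pmod p$. If $\mu=0$, two consecutive solutions cannot both be divisible by $p$.) The resulting curve $C_c$ settles the case $h=1$.

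For $h\ge2$, let $Y_0$ be a stable curve over $\F_q$ consisting of $C_c$ and $h-1$ copies of $C_1$, joined in a chain at rational points. Its jacobian $J_0=C_c\times C_1^{h-1}$ satisfies $(\beta)$. It suffices to find a smooth curve with $J(\F_q)[s^2]\simeq J_0(\F_q)[s^2]$.

The scheme of tricanonically embedded stable curves of genus $h$ is smooth and of finite type over $\Z$, say of relative dimension $n$, and the singular curves form a relative divisor in it \cite[Section 1]{DM}. Let $\mathcal H$ be the open subscheme of its fibre over $\F_q$ where the curve is of compact type and, if $p\mid s$, has ordinary jacobian. The maximal \'etale quotient of the $s^2$-torsion of the jacobian is a finite \'etale group scheme over $\mathcal H$. Let $\mathcal T\to\mathcal H$ be the finite \'etale scheme of isomorphisms between it and its fibre at $Y_0$.

The scheme $\mathcal T$ is smooth and has a rational point, so it has a geometrically irreducible component of dimension $n$. Over $\overline\F_q$, it becomes a geometric fibre of one of finitely many schemes of finite type over $\Z$ (one over $\Z[1/s]$ and one for each prime dividing $s$). Hence its compactly supported Betti numbers are bounded in terms of $h$ and $s$. By the trace formula and Deligne's bounds \cite{De}, it has at least $q^n-O(q^{n-1/2})$ rational points. Only $O(q^{n-1})$ of them lie over singular curves.
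\end{proof}

Take $Y=\mathbb P^1$ and use $(\alpha)$ if $h=0$. Use Lemma \ref{base} and $(\beta)$ if $h\ge1$. Proposition \ref{real} then shows that, for $q\geq q_0(s,g)$, \emph{every admissible datum of genus $g$ is the datum of a cover}. In particular, (b) implies (a) for such $q$.

\subsection{Large genus}
Here we can afford one extra branch point, of a degree divisible by $s$, which does not affect $P_s$. Let $\varphi$ be Euler's function, and let $\mathbf u_0=(1,p,\dots,p^{\mu-1})$.

\begin{lema}\label{aux}
Take types satisfying (A1) and (A2), and a curve $Y$ of any genus $h$ with distinct closed points $y_i$ of degree $d_i$. Let $D$ be a multiple of $2s\varphi(s)$ which is large in terms of $s$, $h$ and the types only. Then $Y$ has a $\Z/s$-cover with the given types at the $y_i$ and exactly one more branch point, of type $(D,s,1,\mathbf u_0)$.
\end{lema}
\begin{proof}
Let $\Sigma=\{y_1,\dots,y_r\}$. Choose characters $K_{y_i}^*\to\Z/s$ with tame part $\theta_{z_i,\gamma_i}$, jumps $\mathbf u_i$, and value $\phi_i$ at $\pi_{y_i}$. Let $(\lambda',\lambda'')\colon K^*\to\Z/s'\times\Z/p^\mu$ be their sum. It vanishes on $\F_q^*$. By Lemma \ref{glue}, it suffices to find a point $y$ of degree $D$ and a surjective character $\cO_y^*\to\Z/s$, with jumps $\mathbf u_0$, whose components equal $-\lambda'$ on $V'=V_{s'}(\Sigma)$ and $-\lambda''$ on $V''=V_{p^\mu}(\Sigma)$.

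Since $s'\mid[D]$, the field $\F_{q^D}$ contains $\zeta$ and the $s'$-th roots of all elements of $\F_q^*$. An element of $K^*$ which is an $s'$-th power over $\overline\F_q$ lies in $\F_q^*K^{*s'}$. So $K_D(V'^{1/s'})/K_D$ does not extend the constants, and has group $\Hom(V'/\F_q^*K^{*s'},\mu_{s'})$. By Chebotarev's theorem, there is a point $z$ of degree $D$ with $\theta_{z,1}=-\lambda'$ on $V'$. We may require the closed point $y$ below $z$ to avoid a set of bounded size containing $\Sigma$.

Suppose that $\mu>0$. Since $K^*/K^{*p^\mu}$ is a free $\Z/p^\mu$-module, $V''/K^{*p^\mu}$ is generated by elements $a_j^{p^{m_j}}$, $1\le j\le b$, where $m_j<\mu$, $b$ is bounded, and the $a_j$ are independent in $K^*/K^{*p}$. The differentials $da_j/a_j$ are then independent over $\F_p$. Their poles are simple and lie in $\Sigma$, because all other valuations of $a_j$ are divisible by $p$. So their nonzero $\F_p$-linear combinations have a bounded number of zeros, and we choose $y$ away from these.

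Write $a_j\in\pi_y^{\Z}\kappa^*x_j$ with $x_j\in U^1$. By the choice of $y$, the $x_j$ are independent in $U^1/U^2$. We include them among the generators of level $1$. Send $x_j$ to $-\lambda''(a_j)$, one further generator of level $1$ (it exists if $D>b$) to $1$, and all other generators to $0$. This character has jumps $\mathbf u_0$ and equals $-\lambda''$ on $V''$.
\end{proof}

\begin{lema}\label{points}
For fixed $q$ and $d_1,\dots,d_r$, there are curves over $\F_q$ of every large genus having distinct closed points of degrees $d_1,\dots,d_r$.
\end{lema}
\begin{proof}
Let $Y$ have genus $h$, and let $S$ be a finite set of closed points not containing the rational point $O$. Let $n$ be large and odd. If $p=2$, Riemann--Roch gives a function $a$ which vanishes on $S$ and has polar divisor $nO$, and we consider $x^2+x=a$. If $p>2$, we apply Chebotarev's theorem to the ray class field of modulus $S$ in which $O$ splits. This gives a function $a$, equal to $1$ on $S$, with $\dv(a)=y-nO$ for a closed point $y$, and we consider $x^2=a$. In both cases we get a double cover of genus $2h-1+(n+1)/2$, split above $S$ and ramified at $O$. Starting from $\mathbb P^1$, we repeat this construction until there are enough points, and let $n$ vary at the last stage.
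\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
It suffices to treat one class of $q$ and one class of $g$ modulo $s$. If (b) holds for some pair in these classes, fix a corresponding datum. Let $g_1$ be its genus and $h_1$ its value of $h$. Let $\delta_0$ be the value of $\delta$ for $e=s$ and $\mathbf u=\mathbf u_0$. With $D=2js\varphi(s)$, Lemma \ref{aux} gives curves with sequence $P$ and genus
$$g_1+s\big(h-h_1+j\varphi(s)\delta_0\big)$$
for all large $j$. To obtain every large $g\equiv g_1\pmod s$, we only need suitable curves $Y$ for $\varphi(s)\delta_0$ consecutive values of $h$. For large $q$, any curves of genera $0\le h<\varphi(s)\delta_0$ have the required points, by the Weil bound. For the finitely many other $q$, we use Lemma \ref{points}. So the resulting bound on $g$ does not depend on $q$.
\end{proof}

\subsection{The zeta function modulo a prime}
Write the zeta function of $X$ as $Z_X=L_X/((1-T)(1-qT))$. For $m=1$, the congruence in the next theorem is due to Hall \cite{Hal}, and our proof of it is his first one. The point of the theorem is the converse.

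\begin{teo}\label{zeta}
Let $s=N^m$ for a prime $N\ne p$, and let $L\in\F_N[T]$. Suppose that some curve $X$ of genus $g>1$ over $\F_q$ with an automorphism of order $s$ has $P_s=P$ and $L_X\equiv L\pmod N$. Then there are an admissible datum of genus $g$ and sequence $P$, and a monic $H\in\F_N[x]$ of degree $h$, such that
$$
\frac{L(T)}{(1-T)(1-qT)}=\left(\frac{T^hH(T^{-1}+qT)}{(1-T)(1-qT)}\right)^{s}\prod_i(1-T^{d_i})^{s-s/e_i}
$$
and such that $H(1+q)=0$ if no $e_i$ equals $s$. The converse holds if $q$ is large in terms of $s$ and $g$.
\end{teo}
\begin{proof}
Let $X\to Y$ be a $\Z/s$-cover. The points above a closed point of $Y$ contribute the factor $(1-T^{df})^{-s/(ef)}\equiv(1-T^d)^{-s/e}$ to $Z_X$. Hence
$$Z_X\equiv Z_Y^s\prod_i(1-T^{d_i})^{s-s/e_i}\pmod N.$$
By the functional equation, $L_Y\equiv T^hH(T^{-1}+qT)$ for a monic $H$ of degree $h$. If no $e_i$ equals $s$, the subcover of degree $N$ is unramified, so $N$ divides $L_Y(1)$.

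For the converse, it suffices to find $Y$ as in Proposition \ref{real} with $L_Y\equiv T^hH(T^{-1}+qT)$. We may assume that $h\ge1$. We use the following known fact: for $n$ prime to $q$, and $q$ large in terms of $h$ and $n$, every symplectic similitude of $(\Z/n)^{2h}$ with multiplier $q$ is the Frobenius on $J[n]$ for some curve of genus $h$ over $\F_q$. It follows from the irreducibility of the moduli spaces with level structure (\cite[Section 5]{DM}, and \cite{Ig} for $h=1$) and from Chebotarev's theorem in families \cite[Section 9.7]{KS}.

Lift $H$ to a monic $\tilde H\in\Z[x]$. Since $N\mid c$, we can arrange that $\tilde H(1+q)=c$ when $H(1+q)=0$. Let $R=(\Z/s^2)[x]/(\tilde H)$. The coefficient of $x^{h-1}$ in the determinant is a perfect alternating form on $R^2$. The matrix
$$\Phi=\begin{pmatrix}0&-q\\1&x\end{pmatrix}$$
is a similitude with multiplier $q$. Over $\Z/s^2$, we have $\det(1-T\Phi)=T^h\tilde H(T^{-1}+qT)$. Choose $Y$ with Frobenius $\Phi$ on $J[s^2]$. By the Smith normal form,
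$$J(\F_q)[s^2]=\ker(\Phi-1)\simeq\operatorname{coker}(\Phi-1)\simeq\Z/(s^2,\tilde H(1+q)).$$
So $Y$ satisfies $(\beta)$ if $H(1+q)=0$, and $(\alpha)$ otherwise.
\end{proof}

We do not classify the polynomials $L_X$ modulo $p$, or modulo higher powers of $N$.

\section{Application to the sharpness of the criteria}
We begin with a construction for $q\equiv1\pmod s$. Let $b_n$ be integers, almost all zero, and put $W=\sum n\,\omega_{s_n}(b_n)$. For each $n$, choose proper divisors $\rho$ of $s_n$ realizing $\omega_{s_n}(b_n)$. To each of them attach the type $(n/f,\,s_n/\rho,\,f)$, where $f=\gcd(n,s)$. We call these the \emph{minimal types}. They have sequence $nb_n\bmod s$, and they contribute $W$ to the genus formula. Condition (A1) holds, and (A2) reads $\sum d_i\gamma_i=0$. If $s$ is even, then $d_i\gamma_i\equiv d_i(s-s/e_i)\pmod2$, and so $\sum d_i\gamma_i\equiv W\pmod 2$. If $s$ is odd, $W$ is even. Recall also that the sums of two units of $\Z/s$ are all the classes if $s$ is odd, and all the even classes if $s$ is even.

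\subsection{Automorphisms of prime power order}
In the following cases, Theorem \ref{ineq} gives the only obstruction, up to one explicit correction.

\begin{cor}\label{closed}
Let $s=N^m$ with $N\ne p$ prime. Let $X$ be a curve of genus $g>1$ over $\F_q$, with $q\ge q_0(s,g)$. Assume one of the following:
\begin{itemize}
\item[(i)] $m=1$;
\item[(ii)] $q\equiv1\pmod s$, and $P_s(n)$ is prime to $N$ for at least two values of $n$.
\end{itemize}
Put $\epsilon=N(N-1)$ if $m=1$, $q\equiv1\pmod N$ and $\sum_{N\nmid n}(B_n\bmod N)=1$. Put $\epsilon=0$ otherwise. Then $X$ has the same point counts modulo $s$ as some genus $g$ curve over $\F_q$ with an automorphism of order $s$ if, and only if,
$$W_s(X)+\epsilon\le2g-2+2s\,.$$
\end{cor}
\begin{proof}
If $\epsilon=0$, necessity is Theorem \ref{ineq}. If $\epsilon\ne0$, condition (A2) forbids having exactly one branch point of degree prime to $N$. So, besides the branch point accounted for in $W_s(X)$, there are at least $N$ more. These add at least $\epsilon$ to the degree of the different.

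Conversely, assume the inequality, so that $P_s$ has finite support. Let $\alpha_1,\dots,\alpha_{2g}$ be the Frobenius eigenvalues, and put $\nu_n=1+q^n-\sum\alpha_i^n\in\Z[1/q]$ for $n\in\Z$. The congruence $\nu_n\equiv\sum_{d\mid n}P_s(d)\pmod s$ holds for $n\ge1$. Both sides are periodic modulo $s$, so it holds for all $n$. Taking $n=0$ and using $\nu_{-n}=q^{-n}\nu_n$, we obtain
\begin{equation}\label{auto}
W_s(X)\equiv-\sum_nP_s(n)\equiv2g-2\,,\qquad(q^n-1)\nu_n\equiv0\pmod s\,.
\end{equation}

In case (i), M\"obius inversion now shows that $q^n\equiv1\pmod N$ whenever $P_N(n)\ne0$. For each $n$ prime to $N$, take $B_n\bmod N$ types $(n,N,1)$. If $\epsilon\ne0$, add $N$ types $(1,N,1)$. Then (A1) holds. So does (A2):
\begin{itemize}
\item if $q\not\equiv1\pmod N$, every $[d_i]$ vanishes modulo $N$;
\item if $q\equiv1\pmod N$ and $N$ is odd, the number of types is not $1$;
\item if $N=2$, the number of types is even, by (\ref{auto}).
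\end{itemize}
In case (ii), take the minimal types for $b_n=B_n\bmod s_n$. At least two of them have $e_i=s$ and $N\nmid d_i$. If $N=2$, then $W$ is even by (\ref{auto}). So (A2) can be solved.

In both cases, $2g-2+2s-W_s(X)-\epsilon$ is a non-negative multiple of $s$. It can be an odd multiple only if $N=2$. Then we add two types $(1,2,1)$, which contribute $s$ to the genus formula and change neither the sequence nor (A2). Now the genus formula gives an integer $h\ge0$. Condition (A3) holds, since $g>1$ forces $r>0$ when $h=0$. We conclude by Theorem \ref{main}.
\end{proof}

\subsection{The optimal threshold}
Let $M_s(g)$ be the maximum of $\sum_nP_s(n)$ over all genus $g$ curves over finite fields with an automorphism of order $s$. This is the best possible right-hand side in (\ref{gonz}). For $x\ge0$, put
$$
F_n(x)=\max_{0\le b<s_n}\big\{(nb\bmod s)-x\,\omega_{s_n}(b)\big\},\qquad A_s=\frac1s\sum_{n=1}^s\int_0^\infty F_n(x)\,dx>0\,.
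$$
The function $F_n$ depends only on $n$ modulo $s$. It is convex, piecewise linear and non-increasing, and it vanishes for $x\ge s$.

\begin{cor}\label{opt}
For every $s>1$, we have $M_s(g)=\sqrt{8A_s\,g}+O_s(1)$ as $g\to\infty$.
\end{cor}
\begin{proof}
For $0<\lambda\le1$, comparison with the integrals gives $\sum_nF_n(\lambda n)=A_s/\lambda+O_s(1)$. By Theorem \ref{ineq},
$$
\sum_nP_s(n)\le\sum_nF_n(\lambda n)+\lambda W_s(X)\le A_s/\lambda+2g\lambda+O_s(1)\,.
$$
The choice $\lambda=\sqrt{A_s/(2g)}$ gives the upper bound.

For the lower bound, let $b_n$ attain the maximum in $F_n(\lambda n)$. Then $\omega_{s_n}(b_n)=-F_n'(\lambda n)$ for all but $O_s(1)$ values of $n$, and these values are at most $s/\lambda$. The function $-xF_n'(x)$ has bounded variation and the same integral as $F_n$. Hence $W=A_s/\lambda^2+O_s(1/\lambda)$, and
$$
\sum_n(nb_n\bmod s)=\sum_nF_n(\lambda n)+\lambda W=2A_s/\lambda+O_s(1)\,.
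$$
Take $1/\lambda=\sqrt{2g/A_s}-C$, with $C$ large in terms of $s$. Then $W\le2g-2s^2$ for large $g$, and the last sum is $\sqrt{8A_sg}+O_s(1)$.

Choose $2\le j\le2s+1$ with $W+j(s-1)\equiv2g-2\pmod{2s}$. This is possible because $W$ is even when $s$ is odd. Add $j$ types $(1,s,1)$ to the minimal types. This changes only the first term of the sequence. For a suitable $h\ge0$, we get a datum of genus $g$. It is admissible for $q\equiv1\pmod s$, since $j\ge2$, and since $W+j$ is even when $s$ is even. Theorem \ref{main} realizes its sequence for any large prime $q\equiv1\pmod s$.
\end{proof}

For $s=2$ we find $A_2=1/4$, so $M_2(g)=\sqrt{2g}+O(1)$. For $s=3$ we have $F_1=\max(0,2-4x)$, $F_2=\max(0,2-2x)$ and $F_3=0$. Thus $A_3=1/2$ and $M_3(g)=2\sqrt g+O(1)$. The corresponding bounds in (\ref{gonz}) are $2g+2$ and $g+2$.

\subsection{Curves with isogenous jacobians}
Suppose that $P_{N^m}(n)=0$ for all large $n$. Question 1 of \cite{Go15} asks whether the jacobian of $X$ must then be $\F_q$-isogenous to that of a curve whose automorphism group has order divisible by $N^m$. The answer is no. Since $W_s(X)$ depends only on the isogeny class, it suffices, by Theorem \ref{ineq} and Sylow's theorem, to exhibit a curve with $2g-2+2s<W_s(X)<\infty$.

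Let $X$ be the genus $2$ curve $y^2+y=x^5$ over $\F_2$. It has $3$ points over $\F_2$ and $5$ over $\F_4$, so $L_X=1+4T^4$. Modulo $3$, the number $|X(\F_{2^n})|$ is $0$, $2$, $0$ or $1$, according as the $2$-adic valuation of $n$ is $0$, $1$, $2$ or larger. Therefore
$$P_3(2)=2\,,\qquad P_3(4)=P_3(8)=1\,,$$
and all other terms vanish. The curve satisfies (\ref{gonz}). However, $B_2\equiv B_4\equiv1$ and $B_8\equiv2\pmod3$, so
$$W_3(X)=2(2+4+16)=44>8\,.$$

There are also counterexamples for $N^m=2$. For large odd $q$, the construction in the proof of Theorem \ref{zeta}, with $H=x^3+x+1$, gives a curve of genus $3$ whose $L$-polynomial is congruent to $1+T^3+T^6$ modulo $2$. For this curve, $P_2(n)=1$ exactly when $n=3$ or $n=9$. Thus $W_2=12>8$.

\end{document}
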